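\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Small 3-manifolds with prescribed invariants]{Small 3-manifolds with large Heegaard distance and prescribed algebraic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Heegaard splitting of genus at least two of a rational homology sphere can be reglued, by a map arbitrarily deep in the Johnson filtration, to give a non-Haken hyperbolic 3-manifold with a splitting of arbitrarily large distance. After stabilizing, one can also preserve the homology of all covers up to any given degree, precisely when the fundamental group has no infinite cyclic or infinite dihedral quotient. For splittings of $S^3$, the regluing map can be chosen in any infinite normal subgroup of the mapping class group.
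\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $Y=V\cup_F W$ be a Heegaard splitting of genus $g\ge2$ of a closed connected orientable 3-manifold. A \emph{meridian} of $V$ is an essential simple closed curve in $F$ that bounds a disk in $V$. Hempel's distance $d(V,W)$ is the least distance in the curve complex of $F$ from a meridian of $V$ to a meridian of $W$. If it is at least $3$, then $Y$ is hyperbolic, by \cite{He} and geometrization. If it exceeds $2g$, then $Y$ has Heegaard genus $g$ and only one splitting of that genus \cite{ST}. We call $Y$ \emph{non-Haken}, or small, if it is irreducible and has no two-sided incompressible surface of positive genus.

Large distance excludes incompressible surfaces of low genus \cite{H}. Building on work of Agol \cite{A}, Li \cite{Li} showed that in each genus there are splittings of arbitrarily large distance whose manifolds are non-Haken. His gluing maps are products of powers of Dehn twists, and the incompressible surfaces are removed by choosing the exponents generically. This is at odds with prescribing the invariants of the manifold, since even fixing the order of $H_1$ imposes a polynomial equation on the exponents.

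Without the non-Haken requirement, several realization theorems are known. Murakami \cite{Mu} found hyperbolic homology spheres whose finite type invariants are trivial up to a given degree. Lubotzky, Maher and Wu \cite{LMW} found hyperbolic homology spheres with given Heegaard genus and Casson invariant, and Sisto \cite{Si} found Haken ones whose distance is also given.

In this paper we prove realization theorems for Li's class of manifolds. For $h\in\Mod(F)$, let $h(V)$ be the handlebody whose meridians are the images of those of $V$, and put $Y_h=h(V)\cup_F W$. Write $G=\gamma_1G\supset\gamma_2G\supset\cdots$ for the lower central series of a group. For a closed surface $S$, the Johnson subgroup $\mathcal J_k(S)$ is the kernel of the outer action of $\Mod(S)$ on $\pi_1(S)/\gamma_{k+1}\pi_1(S)$. The Torelli group is $\mathcal I(S)=\mathcal J_1(S)$. We set
\[
\mathcal I_k(S)=\gamma_k\mathcal I(S)\ \text{ in genus at least }3,\qquad
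\mathcal I_k(S)=\mathcal J_k(S)\ \text{ in genus }2 .
\]
In both cases $\gamma_k\mathcal I(S)\subset\mathcal I_k(S)\subset\mathcal J_k(S)$.

\begin{theorem}\label{Tmain}
Let $Y=V\cup_F W$ be any Heegaard splitting of genus $g\ge2$ of a rational homology sphere. For all $k,R\ge1$ and every finite-index subgroup $\Gamma\subset\Mod(F)$, there is $h\in\mathcal I_k(F)\cap\Gamma$ such that $Y_h$ is non-Haken and hyperbolic and $d(h(V),W)\ge R$.
\end{theorem}

The hypothesis on $Y$ is necessary, because $H_1(Y_h)\cong H_1(Y)$. The manifold $Y_h$ has the linking form of $Y$, and the two fundamental groups have the same nilpotent quotients of class at most $k$. If $g\ge3$, they also have the same Goussarov--Habiro finite type invariants of degree less than $k$ \cite{Hab}. For example, in each genus $g\ge2$, every finite abelian group with at most $g$ generators is the first homology of non-Haken manifolds with genus-$g$ splittings of arbitrarily large distance.

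Theorem~\ref{Tmain} is the case of the trivial cover in our main theorem. Let $\widetilde Y\to Y$ be a connected regular cover with finite deck group $Q$, and let $\widetilde F$ be the preimage of $F$. Let $N_k\subset\Mod(F)$ be the group of classes having a lift to $\widetilde F$ that commutes with $Q$ and lies in $\mathcal I_k(\widetilde F)$.

\begin{theorem}\label{Tcover}
Suppose that $Q$ is trivial and $g\ge2$, or that $g\ge3+\log_2|Q|$.
\begin{enumerate}
\item Suppose that $Y$, and every double cover of $Y$ through which $\widetilde Y\to Y$ factors, are rational homology spheres. Then for all $k,R\ge1$ and every finite-index subgroup $\Gamma\subset\Mod(F)$, there is $h\in N_k\cap\Gamma$ such that $Y_h$ is non-Haken and hyperbolic and $d(h(V),W)\ge R$.
\item Otherwise, $Y_h$ is reducible or Haken for every $h\in N_1$.
\end{enumerate}
\end{theorem}

Note that $\widetilde Y$ may have positive first Betti number in (1). Part (2) is the familiar fact that a surjection onto $\Z$ or onto the infinite dihedral group $D_\infty$ produces an essential surface; see \cite{CL} for a discussion. Part (1) shows that virtually nilpotent quotients provide no other obstruction to being non-Haken. For a finitely generated group $G$, let $G_k$ be the intersection of its subgroups of index at most $k$, and put $G(k)=G/\gamma_{k+1}G_k$. The group $\pi_1(Y)(k)$ determines the integral first homology of all covers of $Y$ of degree at most $k$.

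\begin{corollary}\label{Cnil}
\begin{enumerate}
\item Let $Y$ be a closed orientable 3-manifold. There is, for every $k$, a non-Haken manifold $M$ with $\pi_1(M)(k)\cong\pi_1(Y)(k)$ if and only if $\pi_1(Y)$ maps onto neither $\Z$ nor $D_\infty$.
\item A finitely generated virtually nilpotent group is a quotient of $\pi_1(M)$ for some non-Haken manifold $M$ if and only if it maps onto neither $\Z$ nor $D_\infty$.
\end{enumerate}
In both parts, $M$ can be taken hyperbolic, with a splitting of arbitrarily large distance.
\end{corollary}

When $Y=S^3$, we need no nilpotence at all.

\begin{theorem}\label{Tnormal}
Let $Y=V\cup_F W$ be the standard splitting of $S^3$ of genus $g\ge2$. For every $R$, every infinite normal subgroup of $\Mod(F)$ contains an element $h$ such that $Y_h$ is non-Haken and hyperbolic and $d(h(V),W)\ge R$.
\end{theorem}

We do not know whether Theorem~\ref{Tnormal} extends to all $Y$ whose groups map onto neither $\Z$ nor $D_\infty$, nor whether the genus bound for nontrivial $Q$ in Theorem~\ref{Tcover} is needed.

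Like Agol \cite{A}, Li \cite{Li} and Worden \cite{Wo}, we twist along a sequence of level curves and use Hatcher's theorem on boundary curves \cite{Ha}. We work with actions on trees, and we differentiate Hatcher's theorem along families of exponents. This gives linear equations for the squares of the translation lengths of the twisting curves, even when the exponents are far from generic. We then find families that preserve the given invariants and whose equations have only the zero solution in integers.

Section~\ref{SR} develops this method, and section~\ref{SD} shows how to increase the distance without leaving a normal subgroup. In section~\ref{SH} we reach the Torelli group of the cover. The descent to deeper subgroups, and the proofs of the results above, are in section~\ref{SP}.

\section{Rigid pants decompositions}\label{SR}

All trees are simplicial, and all actions are without inversions. An element or subgroup is \emph{elliptic} if it fixes a vertex. A curve or connected subsurface is elliptic if its fundamental group is. We use the following facts \cite[\S I.6]{Se}. Finitely many subtrees that meet pairwise have a common vertex. An elliptic element $x$ fixes the midpoint of every segment $[v,xv]$. If $x$, $y$ and $xy$ are elliptic, then so is $\langle x,y\rangle$. In particular, a pair of pants is elliptic if its boundary curves are.

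The handlebody $W$ is fixed throughout. A pants decomposition $D$ of $F$ is \emph{rigid} if every action of $\pi_1(W)$ on a tree in which the curves of $D$ are elliptic has a global fixed vertex. Homeomorphisms of $W$ preserve rigidity. A \emph{meridian system} of a handlebody $U$ bounded by $F$ is a pants decomposition made of meridians of $U$.

Suppose that $U$ has a rigid meridian system. Then every action of $\pi_1(U\cup_FW)$ on a tree has a fixed vertex. A two-sided incompressible surface of positive genus would give a nontrivial splitting of this group, so there is none. Thus:
\begin{equation}\label{Esmall}
\parbox{0.85\textwidth}{if $U$ has a rigid meridian system and $d(U,W)\ge3$, then $U\cup_FW$ is non-Haken and hyperbolic.}
\end{equation}

Let $T_c$ be the Dehn twist along $c$, always with the same handedness. For a pants decomposition $D$, let $T_D$ be the product of the twists along its curves. Given essential simple closed curves $c_1,\dots,c_r$ in $F$ and $n\in\Z^r$, put
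\[
w_n=T_{c_1}^{n_1}\cdots T_{c_r}^{n_r},\qquad
c_i(n)=T_{c_1}^{n_1}\cdots T_{c_{i-1}}^{n_{i-1}}(c_i).
\]
Our first lemma takes the place of Agol's path of pants decompositions.

\begin{lemma}\label{Lseq}
Let $\Sigma\subset F$ be a compact connected subsurface of negative Euler characteristic, with essential (possibly empty) boundary. There are curves $c_1,\dots,c_r$ in $\Sigma$ such that, for every $n\in\Z^r$, an action of $\pi_1(\Sigma)$ on a tree in which all the $c_i(n)$ are elliptic has a fixed vertex.
\end{lemma}

\begin{proof}
We induct on the number of curves needed to cut $\Sigma$ into pants. For a pair of pants, take the three boundary curves. Otherwise, we first find nonperipheral curves $a,b$ such that $\Sigma$ is elliptic whenever all components of $\Sigma-a$ and of $\Sigma-b$ are.

\smallskip\noindent\emph{Case (a)}. $\Sigma$ has positive genus.

Let $a$ and $b$ meet once. They fill a one-holed torus, and we put the base point on its boundary. Its group has a basis $\alpha,\beta$, represented by loops disjoint from $a,b$ respectively, and the group $G$ of its complement contains $[\alpha,\beta]$. By assumption, $\langle\alpha,G\rangle$ and $\langle\beta,G\rangle$ are elliptic. A vertex $v$ fixed by the first group is fixed by $\alpha$ and $\beta\alpha\beta^{-1}$. So $\alpha$ fixes $[v,\beta^{-1}v]$, whose midpoint is fixed by $\beta$. Hence the fixed trees of $\alpha$, $\beta$ and $G$ meet pairwise, and $\Sigma$ is elliptic.

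\smallskip\noindent\emph{Case (b)}. $\Sigma$ is planar, with $m\ge4$ boundary curves.

Take standard generators with $x_1\cdots x_m=1$, and let $a,b$ represent $x_1x_2$ and $x_2x_3$. Let $X_1,\dots,X_4$ be the fixed trees of $x_1$, $x_2$, $x_3$ and $\langle x_4,\dots,x_m\rangle$. Cyclically consecutive ones meet. If $X_1$ meets $X_3$, then $X_1\cap X_3\cap X_4\ne\emptyset$. If not, both $X_2$ and $X_4$ contain the shortest segment from $X_1$ to $X_3$, so $X_1\cap X_2\cap X_4\ne\emptyset$. Any $m-1$ of the $x_i$ generate $\pi_1(\Sigma)$, so $\Sigma$ is elliptic.

\smallskip
Now list the sequences given by induction for the components of $\Sigma-a$, followed by those for the components of $\Sigma-b$. Given $n$, let $f$ be the part of $w_n$ coming from $\Sigma-a$. If all the $c_i(n)$ are elliptic, then so are the components of $\Sigma-a$ and of $\Sigma-f(b)$. Since $f(a)=a$, the property of $(a,b)$, transported by $f$, shows that $\Sigma$ is elliptic.
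\end{proof}

Fix curves $c_1,\dots,c_r$ and a pants decomposition $D$. A \emph{length vector at} $n\in\Z^r$ is the vector $a\in\Z^r$ of translation lengths of $c_1(n),\dots,c_r(n)$ in some action of $\pi_1(W)$ in which the curves of $w_n(D)$ are elliptic. Write $na=(n_1a_1,\dots,n_ra_r)$, and give $\Q^r\oplus\Q^r$ its standard symplectic form.

The next lemma is a version of Hatcher's theorem \cite{Ha} for trees. The cancellation in its proof is of the kind familiar from normal surface theory and from \cite{NZ}.

\begin{lemma}\label{LHatcher}
There is a finite set $\mathcal L$ of isotropic subspaces of $\Q^r\oplus\Q^r$ such that, for every $n$ and every length vector $a$ at $n$, the vector $(a,na)$ lies in a member of $\mathcal L$.
\end{lemma}

\begin{proof}
Push $c_1,\dots,c_r$ to successive levels of a collar of $F$ in $W$, with $c_1$ the deepest. Let $E$ be the exterior of this link, with boundary $F\cup B_1\cup\dots\cup B_r$. Let $\mu_i,\lambda_i$ be the meridian and the level longitude on the torus $B_i$. With a suitable orientation convention, the same for all $i$, filling $B_i$ along $\mu_i+n_i\lambda_i$ amounts to regluing the $i$th level by $T_{c_i}^{n_i}$. So the filled manifold is homeomorphic to $W$, by a map taking $D$ to $w_n(D)$ and $\lambda_i$ to a curve homotopic to $c_i(n)$. The image of $\pi_1(B_i)$ is generated by that of $\lambda_i$.

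Triangulate $E$, independently of $n$, so that $D$ misses the vertices and each triangle of $F$ has an edge disjoint from $D$. Consider an action that defines $a$, and pull it back to $\pi_1(E)$. Map the vertices of the universal cover of $E$ equivariantly to vertices of the tree, subject to two rules.
\begin{itemize}
\item The vertices in a component of the preimage of $F-D$ all go to one vertex. This is possible because the pants are elliptic.
\item The vertices in a component of the preimage of $B_i$ all go to one vertex if $a_i=0$, and into the corresponding axis if $a_i>0$.
\end{itemize}
Each edge $e$ of $E$ gets a length $x_e$, the distance between the images of the endpoints of a lift. Signed displacement along the axes defines a 1-cocycle $\phi$ on $\bigcup B_i$, with
\[
|\phi(e)|=x_e,\qquad \phi(\lambda_i)=a_i,\qquad \phi(\mu_i)=-n_ia_i .
\]

We record the following linear equations satisfied by $(x,\phi)$.
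\begin{enumerate}
\item In each tetrahedron, two of the three sums of lengths of opposite edges are equal. This is the four-point condition in a tree.
\item In each triangle of $F$, one edge has length zero and the other two have equal lengths.
\item For each oriented edge $e$ of $\bigcup B_i$, we have $x_e=\phi(e)$, or $x_e=-\phi(e)$, or $x_e=\phi(e)=0$, according to the sign of $\phi(e)$.
\end{enumerate}
Only finitely many systems of equations arise in this way. Fix one, and let $\mathcal S$ be the space of its rational solutions $(x,\phi)$ with $\phi$ a cocycle. It suffices to show that the image of $\mathcal S$ under $(x,\phi)\mapsto\big((\phi(\lambda_i))_i,(-\phi(\mu_i))_i\big)$ is isotropic.

For an oriented triangle $\Delta$ with successive edges $e_1,e_2,e_3$, consider the alternating form
\[
\omega_\Delta=x_{e_1}\wedge x_{e_2}+x_{e_2}\wedge x_{e_3}+x_{e_3}\wedge x_{e_1}
\]
on $\mathcal S$. Let $A,B,C$ be the three sums in (1) for an oriented tetrahedron. Its four faces meet the three pairs of opposite edges in the same cyclic order, and any two adjacent edges lie in exactly one face. So the sum of $\omega_\Delta$ over these faces is $\pm(A\wedge B+B\wedge C+C\wedge A)$, which vanishes by (1). Summing over all tetrahedra gives $\sum_{\Delta\subset\partial E}\omega_\Delta=0$.

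By (2), the triangles of $F$ contribute nothing. For a triangle of $B_i$ we claim that $\omega_\Delta=-\phi(e_1)\wedge\phi(e_2)$. If one of its signs in (3) is zero, both sides vanish. Otherwise the three signs are not all equal, since they come from a cocycle. Up to cyclic permutation and overall sign, the lengths are then $\phi(e_1)$, $\phi(e_2)$ and $\phi(e_1)+\phi(e_2)$, and the claim follows by substitution. The sum of $\phi(e_1)\wedge\phi(e_2)$ over the triangles of $B_i$ is twice the cup product pairing on $B_i$. Hence the sum of these pairings vanishes on $\mathcal S$, as required.
\end{proof}

Let $\mathcal A\subset\Z^r$. We say that $v\in\Q^r$ is \emph{tangent to $\mathcal A$ at} $n\in\mathcal A$ if there is a polynomial map $\sigma\colon\Q\to\Q^r$ with $\sigma(0)=n$, $\sigma'(0)=v$, and $\sigma(t)\in\mathcal A$ for infinitely many $t$.

\begin{lemma}\label{Lselect}
Every nonempty set $\mathcal A\subset\Z^r$ contains a point $n$ such that
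\[
v_1a_1^2+\dots+v_ra_r^2=0
\]
for every length vector $a$ at $n$ and every vector $v$ tangent to $\mathcal A$ at $n$.
\end{lemma}

\begin{proof}
For $\Lambda\in\mathcal L$, let $K_\Lambda(n)=\{a\in\Q^r:(a,na)\in\Lambda\}$. This is the kernel of a matrix whose entries are affine in $n$. Choose $n\in\mathcal A$ minimizing $\sum_\Lambda\dim K_\Lambda(n)$.

Let $\sigma$ define a tangent vector $v$ at $n$. For all but finitely many $t$, the dimension of $K_\Lambda(\sigma(t))$ takes its generic value, which is at most its value at $t=0$. Some such $\sigma(t)$ lies in $\mathcal A$, so minimality forces equality for each $\Lambda$.

A length vector $a$ at $n$ lies in some $K_\Lambda(n)$. By Cramer's rule, there is a rational function $a(t)\in K_\Lambda(\sigma(t))$, regular at $0$, with $a(0)=a$. Since $\Lambda$ is isotropic,
\[
\sum_i(\sigma_i(t)-n_i)\,a_i(t)\,a_i=0 .
\]
Divide by $t$ and set $t=0$.
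\end{proof}

\begin{lemma}\label{Lrigid}
Let $D$ be a pants decomposition of $F$ and let $m\ge1$.
\begin{enumerate}
\item Let $\Sigma$ be as in Lemma~\ref{Lseq}, with $\pi_1(\Sigma)\to\pi_1(W)$ onto. Then some element of the group generated by the $m$th powers of twists along curves in $\Sigma$ takes $D$ to a rigid decomposition.
\item Let $P_0,\dots,P_s$ be pants decompositions, with $P_0$ rigid. Then $T_{P_0}^t\cdots T_{P_s}^t(D)$ is rigid for arbitrarily large multiples $t$ of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the curves of Lemma~\ref{Lseq} and $\mathcal A=m\Z^r$. All coordinate vectors are tangent, so at the point $n$ given by Lemma~\ref{Lselect} every length vector is zero. Then $w_n(D)$ is rigid by Lemma~\ref{Lseq}.

For (2), list the curves of $P_0,\dots,P_s$ in this order. Let $\mathcal A$ consist of the vectors $(t,\dots,t)$, where $t$ is a multiple of $m$ above a given bound. The vector $(1,\dots,1)$ is tangent, so again every length vector at some $n\in\mathcal A$ is zero. The curves of $P_0$ are disjoint and come first, so $c_i(n)=c_i$ for these curves. Hence $P_0$ is elliptic whenever $w_n(D)$ is, and $w_n(D)$ is rigid.
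\end{proof}

\section{Normal subgroups and distance of Heegaard splittings}\label{SD}

In this section we show that one rigid decomposition is enough to produce splittings of large distance. The limiting argument is that of Kobayashi \cite{K} and Hempel \cite{He}, combined with the cancellation argument behind Baumslag's lemma on large powers \cite{B}.

We use three standard facts about the action of $\Mod(F)$ on the space $\mathcal{PML}(F)$ of projective measured laminations.
\begin{itemize}
\item A finite-index subgroup of $\Mod(F)$ acts minimally, and each of its infinite normal subgroups contains a pseudo-Anosov element \cite{I}.
\item The positive powers of a pseudo-Anosov element converge to its attracting point, uniformly on compact sets missing its repelling point \cite{I}.
\item The closure of the set of meridians of a handlebody is nowhere dense \cite{Ma}.
\end{itemize}

\begin{proposition}\label{Pdist}
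Let $G_0$ and $\Gamma$ have finite index in $\Mod(F)$, and let $N$ be an infinite normal subgroup of $G_0$. Suppose that $u(D)$ is rigid for some $u\in N$ and some meridian system $D$ of $V$. Then for every $R$ there is $h\in N\cap\Gamma$ such that $h(D)$ is rigid and $d(h(V),W)\ge R$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ is normal in $\Mod(F)$, of index $m$, and lies in $G_0$. Choose a pseudo-Anosov element $\psi\in N\cap\Gamma$. After conjugating in $G_0$, we may assume that its repelling point is not in the closure of the meridians of $V$. Let $\lambda$ be its attracting lamination.

Put $P=u(D)$. No curve of $P$ is a meridian of $W$, since the tree dual to the disk would contradict rigidity. By the loop theorem, the pants of $F-P$ are $\pi_1$-injective in $W$.

We claim that, for some $j$, we have $d(T_P^t\psi^j(V),W)\ge R$ for all large $t$. If not, there are integers $t_j\ge j$, meridians $x_j$ of $V$ and meridians $y_j$ of $W$ such that $z_j=T_P^{-t_j}(y_j)$ is at distance less than $R$ from $\psi^j(x_j)$. The curves $\psi^j(x_j)$ converge projectively to $\lambda$. After passing to a subsequence, we can join them to the $z_j$ by paths of a fixed length whose vertices converge projectively. Consecutive limits have intersection number zero, and $\lambda$ is filling and uniquely ergodic. Hence $z_j\to\lambda$.

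Make $P$ and the $z_j$ geodesic in a fixed hyperbolic metric. For large $j$, the curves of $P$ cut $z_j$ into arcs of uniformly bounded length. Indeed, a limit of longer and longer arcs would be a complete geodesic crossing neither $P$ nor $\lambda$. This is impossible, because a geodesic not crossing $\lambda$ is a leaf or is asymptotic to a leaf, and every half-leaf is dense in $\lambda$.

Choose a base point on each curve of $P$. By the length bound, $z_j$ is homotopic to a cyclic concatenation $\alpha_1\cdots\alpha_l$ of essential arcs in the pants, joining base points and taken from a finite set independent of $j$. Therefore $y_j$ is homotopic to
\[
\alpha_1b_1^{\pm t_j}\alpha_2b_2^{\pm t_j}\cdots\alpha_lb_l^{\pm t_j},
\]
where the $b_i$ are curves of $P$. Since $\alpha_i$ is essential and the pants are $\pi_1$-injective, $b_{i-1}$ and $\alpha_ib_i\alpha_i^{-1}$ do not commute in the free group $\pi_1(W)$. So their axes in the universal cover of a spine of $W$ have bounded overlap, and the bound is uniform because there are finitely many such pairs. When the displayed loop is tightened in the spine, the cancellation at each junction is therefore bounded, while each power contributes length at least $t_j$. Thus $y_j$ is nontrivial in $\pi_1(W)$ for large $j$. This contradiction proves the claim.

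Fix $j$ as in the claim. By Lemma~\ref{Lrigid}(2), there is a multiple $t$ of $m$, large enough for the claim, such that $T_P^t\psi^j(D)$ is rigid. Put
\[
h=T_P^t\psi^jT_D^{-t}=(uT_D^tu^{-1}T_D^{-t})(T_D^t\psi^jT_D^{-t}).
\]
The first expression shows that $h\in\Gamma$, and the second that $h\in N$. Since $T_D$ preserves both $D$ and $V$, this element has the required properties.
\end{proof}

\section{Preserving the homology of a cover}\label{SH}

From now on, $\widetilde Y\to Y$, $Q$ and $g$ are as in Theorem~\ref{Tcover}. Let $\mathcal G$ be the group of orientation-preserving homeomorphisms of $\widetilde F$ that commute with $Q$, up to equivariant isotopy. Its image $G_0$ in $\Mod(F)$ has finite index. We let $\mathcal G$ act on curves in $F$ through $G_0$. Let $\mathcal N_k\lhd\mathcal G$ be the preimage of $\mathcal I_k(\widetilde F)$. Its image in $G_0$ is $N_k$.

Put $H=H_1(\widetilde F;\Q)$, with its intersection form. The letter $\chi$ will always denote a homomorphism $Q\to\{\pm1\}$, and a superscript $\chi$ denotes the corresponding eigenspace. There is an orthogonal decomposition $H=H'\oplus\bigoplus_\chi H^\chi$, where $H'$ is the sum of the other isotypic components.

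A handlebody $U$ bounded by $F$ is \emph{admissible} if $\widetilde F\to F$ extends to a cover $\widetilde U\to U$. The images of $V$ and $W$ under $G_0$ are admissible. For admissible $U$, let $L_U$ be the kernel of $H\to H_1(\widetilde U;\Q)$. It is a $Q$-invariant Lagrangian, and intersection numbers identify its lattice of integral classes with $H^1(\widetilde U;\Z)$. By an Euler characteristic count, $L_U^\chi$ has dimension $g$ if $\chi$ is trivial and $g-1$ otherwise. This dimension is at least $2$, and at least $3$ if $Q$ is nontrivial.

For $M=U\cup_FW$ we have $H_1(\widetilde M;\Q)=H/(L_U+L_W)$. Hence
\begin{equation}\label{Etrans}
L_U^\chi\cap L_W^\chi=0\quad\Longleftrightarrow\quad H^1(M;\Q_\chi)=0,
\end{equation}
where $\Q_\chi$ denotes coefficients twisted by $\chi$. A nonzero class in $H^1(M;\Q_\chi)$ gives an action of $\pi_1(M)$ on a line without a fixed point, and thus a surjection onto $\Z$ or $D_\infty$. For nontrivial $\chi$, the associated double cover of $M$ has first Betti number $b_1(M)+\dim H^1(M;\Q_\chi)$. So the hypothesis of Theorem~\ref{Tcover}(1) says exactly that
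\begin{equation}\label{Ehyp}
H^\chi=L_V^\chi\oplus L_W^\chi\quad\text{for every }\chi .
\end{equation}

We regard symmetric tensors $X\in S^2L_U$ as endomorphisms of $H$, with $x\otimes x$ acting as $y\mapsto\langle x,y\rangle x$. The maps $1+X$ are exactly the symplectic maps that fix $L_U$ pointwise, and $(1+X)(1+X')=1+X+X'$. Put
\[
\mathfrak u_U=(S^2L_U)^Q,\qquad \tau(x)=\sum_{q\in Q}qx\otimes qx\quad(x\in L_U).
\]
A linear functional $f$ on $\mathfrak u_U$ determines the $Q$-invariant quadratic form $\xi(x)=f(\tau(x))$ on $L_U$. In terms of matrices, $f(X)=|Q|^{-1}\tr(\xi X)$.

A \emph{meridian class} of $U$ is the homology class $x$ of an oriented lift of a meridian $c$. The twist $T_c$ lifts to the product of the twists along the lifts of $c$. We fix the sign of the intersection form so that this lift acts on $H$ as $1+\tau(x)$. Finally, let $\mathcal H_U$ be the group of automorphisms of $H$ induced by those elements of $\mathcal G$ that extend equivariantly over $\widetilde U$.

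The proof of the next lemma uses redundant generators in the manner of \cite{GL,GLLM}. Zero counts as a square.

\begin{lemma}\label{Lhandle}
Let $U$ be admissible.
\begin{enumerate}
\item Let $p\ge5$ be prime, and let $\xi$ be a quadratic form on $H^1(\widetilde U;\Z)\otimes\mathbb F_p$. If $\xi$ vanishes on all meridian classes, then $\xi=0$. If its values on them are all squares, then $\xi$ has rank at most one.
\item The tensors $\tau(x)$, for meridian classes $x$, span $\mathfrak u_U$.
\item Let $\gamma$ be a rational unipotent symplectic map of $H^\chi$ that preserves $L_U^\chi$, extended by the identity on the other summands of $H$. Then a positive power of $\gamma$ lies in $\mathcal H_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every generating set of $Q$ has a generating subset of size at most $\log_2|Q|$. So $\pi_1(U)$ has a basis $x_1,\dots,x_g$ in which $x_1,\dots,x_s$ map trivially to $Q$, where $s=g$ if $Q$ is trivial and $s=3$ otherwise. Every automorphism of $\pi_1(U)$ is induced by an orientation-preserving homeomorphism of $U$ \cite{Gr}. We may therefore regard the $x_i$ as the petals of a rose that is a spine of $U$. Moreover, automorphisms preserving the map to $Q$ give equivariant homeomorphisms of $\widetilde U$.

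Let $C_i\cong\Z[Q]$ be the group of 1-chains lying over the petal $x_i$. Fix $i\le s$. For $j\ne i$, the automorphism $x_j\mapsto x_ix_j$ adds the generator of $C_i$ to that of $C_j$. Conjugating $x_i$ by a word in the other generators multiplies the generator of $C_i$ by an arbitrary element of $Q$. Combining these, we realize
\begin{equation}\label{Eslide}
1+\theta\quad\text{for every $\Z[Q]$-linear map }\ \theta\colon\bigoplus_{j\ne i}C_j\to C_i .
\end{equation}

The loops over $x_1,\dots,x_s$, together with a basis of the cycles in the rest of the lifted rose, form a basis of $H_1(\widetilde U;\Z)$. Let $\mathcal B$ be the dual basis, and let $\mathcal B_i$ be the part dual to the loops over $x_i$. Each $e\in\mathcal B_i$ is a meridian class. As $\theta$ varies in \eqref{Eslide}, $e\circ\theta$ runs over all integral functionals on $\bigoplus_{j\ne i}C_j$. The cycles form a direct summand of this abelian group. Hence every vector in $e+\Z(\mathcal B-\mathcal B_i)$ is a meridian class.

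For (1), first restrict $\xi$ to the span of $\{e\}\cup(\mathcal B-\mathcal B_i)$. If it vanishes on all vectors with $e$-coordinate $1$, it vanishes on this span. Suppose that it takes square values on these vectors but has rank at least two on the span. Then $\xi(y)$ is a nonsquare for some $y$ in the span. The $e$-coordinate of $y$ must be zero, as otherwise we could rescale $y$. So $t\mapsto\xi(e+ty)$ is a quadratic polynomial that has nonsquare leading coefficient and takes only square values. The sum of its Legendre symbols is $1$ or $1-p$ by the first property, and at least $p-2$ by the second. This is impossible for $p\ge5$.

Any four elements of $\mathcal B$ lie in one of the sets $\{e\}\cup(\mathcal B-\mathcal B_i)$. Indeed, if $Q$ is trivial this set is all of $\mathcal B$, and otherwise one of $\mathcal B_1,\mathcal B_2,\mathcal B_3$ contains at most one of the four. So all entries of $\xi$, respectively all its $2\times2$ minors, vanish. This proves (1).

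If (2) failed, some nonzero rational quadratic form would vanish on all meridian classes. Scaling it and reducing modulo $5$ would contradict (1).

For (3), write $H_1(\widetilde U;\Q)=C\oplus B$, where $C=C_1\otimes\Q$ and $B$ consists of the cycles over the other petals. By \eqref{Eslide}, $\mathcal H_U$ induces $1+\theta$ for all $\theta$ in a lattice of $\Hom_Q(B,C)$. The automorphisms $x_1\mapsto x_1w$, where $w\in\langle x_2,\dots,x_g\rangle$ is trivial in $Q$, do the same for $\Hom_Q(C,B)$. Choose a basis of $C^\chi\oplus B^\chi$ adapted to this sum, say of size $l$, and note that $\dim C^\chi=1$. Taking $\theta$ supported on the $\chi$-eigenspace, and then taking commutators, we obtain a positive power of every elementary matrix in this basis, acting trivially on the other isotypic components. For $l\ge3$, such powers generate a finite-index subgroup of $\SL_l(\Z)$ \cite{T}. If $l=2$, then $Q$ is trivial and all of $\SL_2(\Z)$ is induced.

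It follows that some power of $\gamma$ is integral and acts on $H/L_U$ as an element of $\mathcal H_U$ does. This power lies in $\mathcal U\mathcal H_U$, where $\mathcal U$ is the group of integral maps $1+X$ with $X\in\mathfrak u_U$. The group $\mathcal H_U$ normalizes $\mathcal U$, and by (2) it contains a finite-index subgroup of $\mathcal U$. So $\mathcal H_U$ has finite index in $\mathcal U\mathcal H_U$, and a further power of $\gamma$ lies in $\mathcal H_U$.
\end{proof}

\begin{proposition}\label{Phom}
Assume \eqref{Ehyp}. Then $u(D)$ is rigid for some $u\in\mathcal N_1$ and some meridian system $D$ of $V$.
\end{proposition}

\begin{proof}
\emph{Step 1. An auxiliary handlebody.}
Let $D_0$ be a meridian system of $V$. For some $m$, the group $G_0$ contains the $m$th power of every Dehn twist. By Lemma~\ref{Lrigid}(1) with $\Sigma=F$, there is an admissible handlebody $U$ with a rigid meridian system $P$. By rigidity and \eqref{Etrans}, $L_U^\chi$ is transverse to $L_W^\chi$ for all $\chi$.

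As $X$ runs over $\mathfrak u_W$, the space $(1+X)L_U^\chi$ runs over all Lagrangians of $H^\chi$ transverse to $L_W^\chi$. Transversality to $L_V^\chi$ for all $\chi$ is thus a nonempty Zariski open condition on $X$. By Lemma~\ref{Lhandle}(2), it holds for some $1+X\in\mathcal H_W$. Applying the corresponding homeomorphism to $U$ and $P$ preserves rigidity. So, writing $L=L_U$, we may assume that $L^\chi$, $L_V^\chi$ and $L_W^\chi$ are pairwise transverse for each $\chi$.

There is then a unique $Z_\chi\in S^2L^\chi$ with $(1+Z_\chi)L_W^\chi=L_V^\chi$, and it is nondegenerate. We regard it as a symmetric matrix in a basis of the lattice of integral classes of $L^\chi$. Put $Z=\sum_\chi Z_\chi\in\mathfrak u_U$. Fix a prime $p\ge5$ not dividing $|Q|$ such that every $Z_\chi$ is an invertible matrix over the localization $\Z_{(p)}$.

\smallskip\noindent\emph{Step 2. The allowed exponents.}
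For $A=(A_\chi)\in\prod_\chi\SL(L^\chi)$, let $A_W$ be the symplectic map that equals $A_\chi$ on $L^\chi$, preserves each $L_W^\chi$, and is the identity on $H'$. Put $A_V=(1+Z)A_W(1-Z)$. This map preserves each $L_V^\chi$, and
\begin{equation}\label{Efactor}
A_WA_V^{-1}=1+AZA^{\mathsf T}-Z .
\end{equation}
Let $\Delta$ be the group of those $A$ for which $A_W\in\mathcal H_W$ and $A_V\in\mathcal H_V$. Its elements are integral. If $\epsilon\in\mathfrak{sl}(L^\chi)$ is nilpotent, then Lemma~\ref{Lhandle}(3) shows that $\exp(t\epsilon)\in\Delta$ for all sufficiently divisible integers $t$.

Choose meridians $c_1,\dots,c_r$ of $U$, beginning with the curves of $P$, and oriented lifts with classes $y_1,\dots,y_r$. We take enough of them that the $\tau(y_i)$ span $\mathfrak u_U$ and every meridian class of $U$ is congruent to some $y_i$ modulo $p$. The linear map
\[
X\colon\Q^r\to\mathfrak u_U,\qquad X(n)=\sum_in_i\tau(y_i),
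\]
is onto, and for $n\in\Z^r$ the class $w_n$ has a lift $\widetilde w_n\in\mathcal G$ acting as $1+X(n)$. Put
\[
\mathcal A=\{n\in\Z^r: X(n)=AZA^{\mathsf T}-Z\text{ for some }A\in\Delta\}.
\]
This set contains $0$. Apply Lemma~\ref{Lselect} to $\mathcal A$, with these curves and the decomposition $D_0$. Let $n$ be the resulting point and let $A\in\Delta$ correspond to it. The matrices $Z'_\chi=A_\chi Z_\chi A_\chi^{\mathsf T}$ are still invertible over $\Z_{(p)}$.

\smallskip\noindent\emph{Step 3. Every length vector $a$ at $n$ is zero.}
Every vector of $\ker X$ is tangent to $\mathcal A$ at $n$. So there is a functional $f$ on $\mathfrak u_U$ with $f(X(v))=\sum v_ia_i^2$. Its $Q$-invariant quadratic form $\xi$ satisfies
\begin{equation}\label{Esquare}
\xi(y_i)=a_i^2\qquad(i=1,\dots,r).
\end{equation}
Let $\iota$ be a linear right inverse of $X$. For nilpotent $\epsilon\in\mathfrak{sl}(L^\chi)$, the polynomial path
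\[
\sigma(t)=n+\iota\big(\exp(t\epsilon)Z'_\chi\exp(t\epsilon)^{\mathsf T}-Z'_\chi\big)
\]
lies in $\mathcal A$ for all sufficiently divisible $t$. Lemma~\ref{Lselect} gives $f(\epsilon Z'_\chi+Z'_\chi\epsilon^{\mathsf T})=0$. In other words, $\tr(\epsilon Z'_\chi\xi_\chi)=0$, where $\xi_\chi$ is the matrix of $\xi$ on $L^\chi$. Nilpotent elements span $\mathfrak{sl}(L^\chi)$, so
\begin{equation}\label{Escalar}
\xi_\chi\text{ is a rational multiple of }(Z'_\chi)^{-1}.
\end{equation}

Suppose that $\xi\ne0$. Write $\xi=p^j\eta$, where $\eta$ has coefficients in $\Z_{(p)}$ and nonzero reduction $\bar\eta$ modulo $p$. By Lemma~\ref{Lhandle}(1), some $\eta(y_i)$ is a unit, so $j$ is even by \eqref{Esquare}. Hence $\bar\eta$ takes square values on all meridian classes. By the same lemma, it is a nonzero multiple of $\alpha^2$ for some nonzero linear form $\alpha$.

Since $\bar\eta$ is $Q$-invariant, $\alpha(qx)=\chi(q)\alpha(x)$ for some $\chi\colon Q\to\{\pm1\}$. Thus
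\[
\alpha\Big(\sum_q\chi(q)\,qx\Big)=|Q|\,\alpha(x),
\]
and $\alpha$ is nonzero on the integral classes of $L^\chi$. So the matrix of $\eta$ on $L^\chi$ has rank exactly one modulo $p$. By \eqref{Escalar}, however, this rank is either $0$ or $\dim L^\chi\ge2$. This contradiction shows that $\xi=0$, and hence $a=0$.

\smallskip\noindent\emph{Step 4. Conclusion.}
The curves of $P$ come first in our list, so Step 3 and the rigidity of $P$ show that $w_n(D_0)$ is rigid. Choose $f_V,f_W\in\mathcal G$ that extend equivariantly over $\widetilde V,\widetilde W$ and act as $A_V,A_W$ respectively. By \eqref{Efactor}, the element $u=f_W^{-1}\widetilde w_nf_V$ acts trivially on $H$, so it lies in $\mathcal N_1$. Finally, $D=f_V^{-1}(D_0)$ is a meridian system of $V$, and $u(D)=f_W^{-1}w_n(D_0)$ is rigid.
\end{proof}

\section{Proof of the main theorem}\label{SP}

It remains to pass from $\mathcal N_1$ to $\mathcal N_k$, which we do one step at a time.

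\begin{lemma}\label{Ldescend}
Let $D$ be a meridian system of $V$. If $u(D)$ is rigid for some $u\in\mathcal N_k$, then $u'(D)$ is rigid for some $u'\in\mathcal N_{k+1}$.
\end{lemma}

\begin{proof}
Let $T\in\mathcal G$ be the product of the twists along all lifts of the curves of $D$. It covers $T_D$ and acts unipotently on $H_\Z=H_1(\widetilde F;\Z)$. The abelian group $\mathcal N_k/\mathcal N_{k+1}$ embeds equivariantly in $\mathcal I_k(\widetilde F)/\mathcal I_{k+1}(\widetilde F)$. We claim that a power of $T$ acts unipotently on the latter by conjugation.

If $\widetilde F$ has genus two, this group is a subquotient of $\Hom(H_\Z,H_\Z^{\otimes(k+1)})$ by the Johnson homomorphism, and the claim follows. In higher genus, it is a quotient of $H_1(\mathcal I(\widetilde F);\Z)^{\otimes k}$. Johnson \cite{J} proved that $H_1(\mathcal I(\widetilde F);\Z)$ is finitely generated and that its tensor product with $\Q$ is equivariantly isomorphic to $(\wedge^3H)/H$. A power of $T$ fixes its finite torsion subgroup pointwise, and so acts unipotently on the whole group. The claim follows in this case too.

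Choose $m,s\ge1$ with $(T^m-1)^s=0$ on $\mathcal N_k/\mathcal N_{k+1}$. For $j=0,\dots,s$ put $u_j=u^{(-1)^j\binom sj}$. For a positive multiple $t$ of $m$, put
\[
w=(u_0T^tu_0^{-1})(u_1T^tu_1^{-1})\cdots(u_sT^tu_s^{-1}),\qquad u'=wT^{-(s+1)t}.
\]
The image of $w$ in $\Mod(F)$ is $T_{u_0(D)}^t\cdots T_{u_s(D)}^t$, and $u_0(D)=u(D)$ is rigid. By Lemma~\ref{Lrigid}(2), we can choose $t$ so that $u'(D)=w(D)$ is rigid. On the other hand,
\[
u'=\prod_{j=0}^sT^{jt}\,(u_jT^tu_j^{-1}T^{-t})\,T^{-jt}\in\mathcal N_k,
\]
and its class in $\mathcal N_k/\mathcal N_{k+1}$ is
\[
\sum_{j=0}^s(-1)^j\binom sj T^{jt}(1-T^t)[u]=(1-T^t)^{s+1}[u]=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Tcover} and~\ref{Tmain}]
Suppose that \eqref{Ehyp} holds. By Proposition~\ref{Phom} and Lemma~\ref{Ldescend}, there are a meridian system $D$ of $V$ and an element $u\in N_k$ such that $u(D)$ is rigid.

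The group $N_k$ is normal in $G_0$. To see that it is infinite, take two meridians of $V$ with geometric intersection number at least two. Their twists generate a free group $\Phi$ of rank two \cite[Theorem 3.14]{FM}. The lifted twists commute on $H$, so $N_k$ contains the infinite group $\gamma_k[\Phi,\Phi]$. Part (1) of Theorem~\ref{Tcover} now follows from Proposition~\ref{Pdist}, with $R\ge3$, and \eqref{Esmall}.

If \eqref{Ehyp} fails and $h\in N_1$, then $L_{h(V)}=L_V$. By \eqref{Etrans}, $\pi_1(Y_h)$ acts on a line without a fixed point, so $Y_h$ is reducible or Haken. This proves part (2). Theorem~\ref{Tmain} is the case of trivial $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tnormal}]
Let $\Sigma$ be the planar surface obtained by cutting $F$ along the $g$ standard meridians of $V$. The map $\pi_1(\Sigma)\to\pi_1(W)$ is onto. Every essential curve in $\Sigma$ is a meridian of $V$, so twists along these curves extend over $V$. By Lemma~\ref{Lrigid}(1), $V$ itself has a rigid meridian system. Apply Proposition~\ref{Pdist} with $u=1$ and $G_0=\Gamma=\Mod(F)$, and then \eqref{Esmall}.
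\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cnil}]
The group of a non-Haken manifold maps onto neither $\Z$ nor $D_\infty$, and any surjection of a group $G$ onto one of these factors through $G(2)$. This gives necessity in both parts.

In the setting of Theorem~\ref{Tcover}, write $\pi=\pi_1(F)$ and $K=\pi_1(\widetilde F)$. Let $R_V,R_W\subset K$ be the kernels of the maps from $\pi$ to $\pi_1(V)$ and $\pi_1(W)$. If $h\in N_k$, then a lift of $h$ acts on $K/\gamma_{k+1}K$ by an inner automorphism. Hence
\begin{equation}\label{Equot}
\pi/\big(h(R_V)\,R_W\,\gamma_{k+1}K\big)=\pi/\big(R_V\,R_W\,\gamma_{k+1}K\big).
\end{equation}

For (1), take $Q=\pi_1(Y)/\pi_1(Y)_k$, and stabilize a splitting of $Y$ until Theorem~\ref{Tcover}(1) applies. Let $\Gamma$ be the kernel of the outer action of $\Mod(F)$ on the finite group $\pi/\pi_k$, and let $h\in N_k\cap\Gamma$ be given by the theorem. A subgroup of index at most $k$ in $\pi$ contains $h(R_V)$ if and only if it contains $R_V$. So $K$ is the preimage in $\pi$ of both $\pi_1(Y)_k$ and $\pi_1(Y_h)_k$. Now \eqref{Equot} says that $\pi_1(Y_h)(k)\cong\pi_1(Y)(k)$.

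For (2), let $G$ be the given group, and let $Q$ be a finite quotient of $G$ whose kernel is nilpotent of class at most $k$. By hypothesis, $H^1(G;\Q_\chi)=0$ for all $\chi\colon Q\to\{\pm1\}$. There are closed orientable 3-manifolds $Y$ with a surjection $\pi_1(Y)\to G$, for instance connected sums of copies of $S^1\times S^2$. Choose such a manifold and surjection minimizing $\sum_\chi\dim H^1(Y;\Q_\chi)$.

Suppose that $H^1(Y;\Q_{\chi_0})$ contains a nonzero class. This class does not come from $G$, so it is nonzero on some knot that maps trivially to $G$. Let $E$ be the exterior of the knot. The group of every Dehn filling of $E$ maps onto $G$, and each $\chi$ is trivial on $\partial E$. By duality, the image of $H^1(E;\Q_\chi)$ in $H^1(\partial E;\Q)$ is a line. Fill $E$ along a slope on which none of these finitely many lines vanishes. The resulting manifold $Y'$ satisfies
\[
\dim H^1(Y';\Q_\chi)=\dim H^1(E;\Q_\chi)-1\le\dim H^1(Y;\Q_\chi)
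\]
for all $\chi$. The inequality is strict for $\chi_0$, whose line vanishes on the meridian of the knot. This contradicts minimality.

Thus all the groups $H^1(Y;\Q_\chi)$ vanish, and Theorem~\ref{Tcover}(1) applies to a sufficiently stabilized splitting of $Y$. The map $\pi\to G$ kills $\gamma_{k+1}K$. By \eqref{Equot}, $G$ is therefore a quotient of $\pi_1(Y_h)$ for the non-Haken manifolds $Y_h$ given by the theorem.
\end{proof}

\end{document}
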